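# Screening without Lotteries: When Deterministic Mechanisms Are Optimal for Every Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the type spaces on which a monopolist never gains from lotteries, whatever the prior. Under single crossing, this happens if and only if certainty equivalents, measured along some product line, increase with the type. For generic finite type spaces, of any dimension and with no assumed order, it happens if and only if the types form a forest with nested product lines and non-competing branches. For a generic additive buyer, the condition reduces to comonotone values with monotone marginal rates of substitution.

**JEL:** D42, D82, D86

## 1 Introduction

Sellers usually post menus of products and prices, and much of screening theory restricts attention to such deterministic mechanisms. The restriction can be costly, because a lottery may appeal more to its intended buyer than to his imitators. With a single good, lotteries never help, whatever the prior (Myerson, 1981; Riley and Zeckhauser, 1983). With several quantities, they can help even under single crossing (Strausz, 2006). With several goods, the gain can be unbounded (Briest et al., 2015; Hart and Nisan, 2019).

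Hart and Nisan (2017) list as an open problem the characterization of the distributions for which deterministic mechanisms are optimal. We solve the prior-free form of this problem, which is the form that the single-good theorem answers: for which sets of preferences are deterministic mechanisms optimal under *every* prior? We call such type spaces *lottery-proof*.

Our starting point is an idea of Li and Qiu (2023), who study costly signaling. They replace each random signal by its certainty equivalent and then rebuild the mechanism type by type. The replacement is safe when certainty equivalents increase with the type, a property they call increasing certainty equivalence (ICE). We apply the idea to the allocation itself. Allocations have no given scale on which to measure certainty equivalents, so the seller must choose one, which we call a *product line*.

We obtain two characterizations. First, under single crossing, a type space is lottery-proof exactly when ICE holds along some product line (Theorem 1). Every failure can be detected by a prior with three types. Second, we drop all order assumptions and characterize the lottery-proof spaces among generic finite ones (Theorem 2). The types must form a forest, ICE must hold along its branches, and the branches must not compete for one another's customers.

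The main difficulty is necessity. A failure of ICE shows only that one particular replacement does not work. We must find a prior under which every deterministic mechanism is beaten. We do so by moving the prior until the seller is indifferent between two allocations for one type. If she can go only part of the way from one to the other before an incentive constraint binds, then she wants a lottery. The example shows the effect.

**Example 1.** A seller offers a basic and a premium version at no cost. Types $a,b,c$ value them at $(1,3)$, $(3,6)$, $(4,12)$ and have probabilities $\frac23,\frac1{12},\frac14$. Single crossing holds.

**Deterministic mechanisms.** The seller in effect prices the basic version and the upgrade. The basic version earns at most $1$. The upgrade, worth $2$, $3$ and $8$ to the three types, earns at most $2$. The best profit is $3$.

**A lottery.** Sell $a$ a $\frac16$ chance of the premium version for $\frac12$. Sell $b$ the basic version for $\frac52$, and $c$ the premium version for $\frac{21}2$. This menu is incentive compatible and earns $\frac{19}6$.

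Measured as a probability of the basic version, the certainty equivalent of $a$'s lottery is $\frac12,\frac13,\frac12$ for the three types. Measured as a probability of the premium version, the basic version is worth $\frac13,\frac12,\frac13$. So ICE fails on both scales. If $a$ valued the basic version at $2$, ICE would hold on the first scale, and no prior would make lotteries useful.

Section 2 presents the model. Sections 3 and 4 give the two characterizations. Section 5 applies them, and Section 6 concludes. Proofs are in the appendices.

### 1.1 Related Work

The closest paper is Yang (2026). Assuming comonotonic values, he shows that a "surplus-elasticity frontier" is an optimal menu for every distribution and all redistributive welfare weights. It remains optimal among stochastic mechanisms if its incremental demand curves are ordered by elasticity. His converse takes this ordering as a hypothesis and characterizes when a given menu is optimal. The sufficiency half of Theorem 1 is close to his result, and we claim little novelty for it. Our contribution is the unconditional converse, together with both directions of Theorem 2. We derive the ordering of types and of products from the absence of gains from lotteries.

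Certainty-equivalent arguments against randomization appear in Maskin and Riley (1984) and Hellwig (2007), under risk-aversion comparisons in the sense of Pratt (1964). Strausz (2006) shows that lotteries do not help when the optimal deterministic mechanism has no bunching, and that they can help otherwise. Gauthier and Laroque (2014) characterize local random improvements at a given optimum. One step of our construction is a simple case of the sufficiency of downward constraints (Moore, 1984; Yang, 2022).

With several goods, examples and genericity results on lotteries are due to Thanassoulis (2004), Pycia (2006), Hart and Reny (2015), and Lahr and Niemeyer (2024). Manelli and Vincent (2006), Daskalakis et al. (2017), Haghpanah and Hartline (2021), and Bergemann et al. (2021) give conditions on the distribution under which particular deterministic menus are optimal. Haghpanah and Siegel (2025) study two types with arbitrary allocations.

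## 2 Model

A seller (she) faces one buyer (he). The set of allocations $X$ is a compact metric space containing a null allocation $0$. A *type* is a continuous function $a:X\to\mathbb R$ with $a(0)=0$. It gives the buyer's value net of the production cost, which does not depend on the type. The type space $\Theta$ is compact in the sup norm. For a lottery $x\in\Delta(X)$, we write $a(x)$ for the expectation of $a$.

**Mechanisms.** A *contract* $(x,p)$ consists of a lottery and a price net of expected cost. It gives type $a$ utility $a(x)-p$ and gives the seller profit $p$. A mechanism measurably assigns a contract $(x_a,p_a)$ to each type. It is *incentive compatible* (IC) if
$$U_a:=a(x_a)-p_a\ \ge\ \max\{0,\ a(x_b)-p_b\}\qquad\text{for all }a,b.$$
Thus IC includes participation. A mechanism is *deterministic* if every $x_a$ is degenerate. Type $b$ obtains $U_a+(b-a)(x_a)$ from $a$'s contract, so we call $b-a$ the *rent*.

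**Definition 1.** $\Theta$ is *lottery-proof* if, for every prior on $\Theta$, the supremum of expected profit over deterministic IC mechanisms equals the supremum over all IC mechanisms.

**Lemma 1.** *$\Theta$ is lottery-proof if and only if all its finite subsets are.*

## 3 Optimality of Deterministic Mechanisms

### 3.1 Assumptions

**Assumption 1 (single crossing).** $X\subset[0,\infty)$, and for any two distinct types $a,b$, either $b-a$ or $a-b$ is strictly increasing. We write $a<b$ in the first case.

Let $e_a$ be the least maximizer of $a$. Then $a<b$ implies $e_a\le e_b$.

For a closed set $C\subseteq X$ containing $0$, and $z\in[0,\max C]$, let $\lambda(z)$ be the lottery with mean $z$ supported on the points of $C$ nearest to $z$ from below and above.

**Definition 2.** $C$ is a *product line* if, for every type $a$, it contains $e_a$ and $a(\lambda(z))$ is strictly increasing on $[0,e_a]$. The *certainty equivalent* $\Sigma(x,a)$ of a lottery $x$ is the $z\in[0,e_a]$ with $a(\lambda(z))=\max\{a(x),0\}$. *ICE holds along $C$* if $\Sigma(x,a)$ is nondecreasing in $a$ for every lottery $x$.

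The line may skip any set of allocations. To test for its existence, define for $a<b$
$$g_{ab}(v)=\min\{b(x):x\in\Delta(X),\ a(x)=v\},\qquad v\in[0,a(e_a)].$$
This is the least that $b$ can value a lottery worth $v$ to $a$.

### 3.2 Main Theorem

**Theorem 1.** *Under Assumption 1, the following are equivalent.*

1. *$\Theta$ is lottery-proof.*
2. *Every set of at most three types is lottery-proof.*
3. *$g_{ac}=g_{bc}\circ g_{ab}$ for all $a<b<c$.*
4. *ICE holds along some product line.*

No concavity, smoothness or genericity is assumed. Condition 3 says that one lottery for $a$ can minimize the rents of $b$ and $c$ at once, and that $b$ would be offered the same lottery to minimize the rent of $c$.

**Proof sketch.** For sufficiency, replace each type's lottery by its certainty equivalent. By ICE, higher types find the replacement no more attractive. Next, raise each type to the highest point of the line assigned to any lower type, and set prices so that adjacent downward constraints bind. Every price weakly rises, and the result is an average of deterministic mechanisms.

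For necessity, suppose that the seller sometimes wants to give $a$ an allocation that she always skips for $b$. Choose a prior at which she wants it for $a$ and is indifferent between the two ends of the gap for $b$. A deterministic mechanism must give $b$ the upper end, by monotonicity. A stochastic one can put some probability on the lower end. Making $c$ slightly more likely turns this freedom into a strict gain. The opposite mismatch is symmetric.

## 4 Unordered Types

We now drop Assumption 1. Let $X$ and $\Theta$ be finite. We discard types that value no allocation positively, since they yield no profit and decline every contract with a positive price.

**Assumption 2 (genericity).** Distinct assignments $(y_a)\in X^\Theta$ have distinct total surplus $\sum_a a(y_a)$. For distinct types $a,b$, no three allocations have collinear pairs $(a(x),b(x))$.

Each requirement excludes the zeros of finitely many nonzero polynomials. So the assumption holds for almost all values, and also for almost all additive or unit-demand values.

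Let $e_a$ be the unique maximizer of $a$. Say that $b$ *envies* $a$, written $a\prec b$, if $b(e_a)>a(e_a)$. For $a\prec b$, the *frontier* $F(a,b)$ lists the allocations $x$ with $a(x)\ge0$ that maximize $a-h(b-a)$ for some $h\ge0$. They are listed in increasing order of $a(x)$, so the list ends at $e_a$.

**(T) Tree.** If $a\prec b$, then $F(a,b)$ starts at $0$. Two types envied by a common type are comparable under $\prec$.

Under (T), $a\prec b$ and $a(x)>0$ imply $b(x)>a(x)$. So $\prec$ is transitive, and it is acyclic because $a(e_a)$ increases along it. It therefore arranges $\Theta$ in a forest. The *parent* $\pi(a)$ is the highest type that $a$ envies. The parent of a root is a fictitious null type that holds the contract $(0,0)$.

**(N) Nesting.** If $a\prec b\prec c$ and $a\prec d$, then $F(a,d)$ is an initial segment of $F(b,c)$.

This is the counterpart of ICE: the frontiers along a branch are pieces of one product line.

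Let $V(a)$ be the set of allocations $x$ with $a(x)\ge0$ that uniquely maximize
$$\varphi_a=a-\sum_{b:\,\pi(b)=a}h_b\,(b-a)\tag{1}$$
for some positive weights $h_b$. For a leaf, $V(a)=\{e_a\}$. A *ladder* assigns each type some $x_a\in V(a)$ with $a(x_a)\ge a(x_{\pi(a)})$, at the price
$$p_a=p_{\pi(a)}+a(x_a)-a(x_{\pi(a)}).\tag{2}$$

**(S) Separation.** Every ladder is IC.

**Theorem 2.** *Under Assumption 2, $\Theta$ is lottery-proof if and only if (T), (N) and (S) hold.*

Condition (S) is not redundant. Take a generic perturbation of the unit-demand types $a=(2,1,1)$, $b=(6,7,3)$, $c=(1,5,6)$. The only envy is $a\prec b$, and (T) and (N) hold. But serving $a$ lowers the price of good 2 to about $3$, which attracts $c$ away from good 3.

**Proof sketch.** Sufficiency runs the certainty-equivalent construction up each branch. For necessity, we keep only each type's constraint toward its parent and vary the prior so that one allocation changes at a time. If another constraint first binds partway through such a change, some nearby prior requires a lottery. For each violation of (T), (N) or (S), we find a sequence of changes along which this must happen.

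## 5 Discussions

### 5.1 Two Qualities

**Corollary 1.** *Under Assumption 1, let $X=\{0,1,2\}$ and $0<a(1)<a(2)$ for all types. Then $\Theta$ is lottery-proof if and only if $a(2)/a(1)$ is monotone in the type, in either direction.*

Indeed, the only product lines are $\{0,1,2\}$ and $\{0,2\}$. ICE holds along the first exactly when the ratio is nondecreasing, and along the second exactly when it is nonincreasing. In Example 1, the ratios are $3,2,3$.

### 5.2 Several Goods

**Corollary 2.** *Let Assumption 2 hold.*

*(a) If some type envies all others, then (T) and (N) imply (S). In that case, $\Theta$ is lottery-proof if and only if every set of at most three types is.*

*(b) Suppose that types are additive over $m$ goods, with positive values $(a_1,\dots,a_m)$ and no costs. Then $\Theta$ is lottery-proof if and only if the types can be ordered and the goods labeled so that every $a_j$ and every $a_{j+1}/a_j$ increases with the type.*

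*(c) Lottery-proofness can be decided in time polynomial in the size of the table of values $a(x)$.*

Bergemann et al. (2021) use monotone marginal rates of substitution as part of a sufficient condition for upgrade pricing. Part (b) shows that, generically, no weaker restriction on the support rules out lotteries.

## 6 Conclusions

Increasing certainty equivalence along a product line is both necessary and sufficient for lotteries to be useless under every prior, given single crossing. For generic finite type spaces, the same property is required along each branch of a forest.

Several questions remain. We characterize supports, and do not decide whether lotteries help under one fixed prior on a support that fails our conditions. Without single crossing, we do not cover nongeneric spaces. We also assume quasilinear utility and costs that do not depend on the type.

## Appendix A: Proofs of Lemma 1 and Theorem 1

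**Proof of Lemma 1.** A mechanism for finitely many types extends to $\Theta$ by letting the other types choose from its menu. So finite subsets inherit the property.

For the converse, we use the standard discounting argument (see Madarász and Prat, 2017). Fix a prior and an IC mechanism with finite profit $P$. Partition $\Theta$ into finitely many Borel cells of diameter at most $\delta$. Move the mass of each cell $i$ to a type in it that pays at least the cell's average price. Some deterministic IC mechanism $(y_i,q_i)$ earns at least $P-\delta$ from these types.

Offer its contracts and $(0,0)$, with all prices multiplied by $1-\varepsilon$. If a type in cell $i$ chooses contract $j$, adding the two incentive inequalities gives $\varepsilon(q_j-q_i)\ge-2\delta$. The profit is therefore at least $(1-\varepsilon)(P-\delta-2\delta/\varepsilon)$. Let $\delta\to0$ and then $\varepsilon\to0$. ∎

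For $a<b$, write $r_{ab}=b-a$ and define:

- $K_{ab}=\{x\in X:a(x)\ge0,\ b(x)=g_{ab}(a(x))\}$;
- $E_{ab}$, the set of $x\in K_{ab}$ such that $a(x)$ is not interior to an interval on which $g_{ab}$ is affine;
- $A_{ab}(h)=\arg\max_X(a-h\,r_{ab})$.

**Lemma 2.**

*(a) $g_{ab}$ is continuous, convex and strictly increasing. $K_{ab}$ is a compact subset of $[0,e_a]$ on which $a$ and $b$ are strictly increasing, and $0,e_a\in E_{ab}$. Every $v$ not interior to an affine piece of $g_{ab}$ equals $a(x)$ for some $x\in E_{ab}$.*

*(b) If $x\in X\setminus K_{ab}$ and $x\le e_a$, there are $l<x<u$ and $h>0$ with $l,u\in A_{ab}(h)$ and $A_{ab}(h)\cap(l,u)=\emptyset$.*

*(c) If $x\in E_{ab}\setminus\{0\}$, every open interval containing $x$ contains $A_{ab}(h)$ for some $h>0$.*

*Proof.* Let $\rho(v)=g_{ab}(v)-v$, the least rent of a lottery worth $v$ to $a$. It is convex and lower semicontinuous on an interval, hence continuous. It is zero at $0$ and positive elsewhere, hence strictly increasing.

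Points of the graph of $g_{ab}$ that are not interior to affine pieces are extreme points of the convex hull of $\{(a(x),b(x)):x\in X\}$. So they come from allocations. On $K_{ab}$ we have $r_{ab}=\rho\circ a$, and $r_{ab}$ is strictly increasing. This gives (a).

For $h>0$, the set $A_{ab}(h)$ consists of the $x\in K_{ab}$ for which $a(x)$ maximizes $v-h\rho(v)$. For (b), let $l,u$ be the points of $K_{ab}$ nearest to $x$. Then $\rho$ is affine on $[a(l),a(u)]$, and we take $1/h$ to be its slope.

For (c), take $h$ small if $x=e_a$. Otherwise, $\rho$ is not affine on any neighborhood of $a(x)$. Take $1/h$ strictly between its slopes at the ends of a small neighborhood, so that all maximizing $v$ lie in that neighborhood. The claim follows because $a$ is a homeomorphism of $K_{ab}$ onto its image. ∎

In Theorem 1, (1)⇒(2) follows from Lemma 1. We prove the remaining implications in four steps.

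**Step 1: Condition 2 implies that, for $a<b<c$,**
$$E_{ab}\subseteq K_{bc},\qquad E_{bc}\cap[0,e_a]\subseteq K_{ab}.\tag{3}$$

Full-support priors $f$ on $\{a,b,c\}$ correspond to pairs $h=(f_b+f_c)/f_a$ and $k=f_c/f_b$ in $(0,\infty)^2$. By $a$'s participation constraint and the adjacent downward constraints, an IC mechanism earns at most
$$f_a\,(a-h\,r_{ab})(x_a)+f_b\,(b-k\,r_{bc})(x_b)+f_c\,c(e_c).\tag{4}$$
Equality holds if those constraints bind and $x_c=e_c$. Such a mechanism is IC if both $r_{ab}$ and $r_{bc}$ are nondecreasing along $x_a,x_b,x_c$. Every deterministic IC mechanism has $x_a\le x_b$.

Suppose $x\in E_{ab}\setminus K_{bc}$. Lemma 2(b), applied to $(b,c)$, gives $l<x<u$ and $k_0$. Lemma 2(c) gives $h$ with $A_{ab}(h)\subset(l,u)$. Give $a$ a point of $A_{ab}(h)$. Give $b$ the lottery $\xi$ that equals $l$ with a small probability $t>0$ and $u$ otherwise. Give $c$ the allocation $e_c$. With binding downward constraints, this mechanism is IC.

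Fix $h$ and let $k_n\downarrow k_0$. By condition 2, there are allocations $y_n\le z_n$ at which (4) is at least this mechanism's profit. Writing $\max$ for the maximum of the adjacent function, this says
$$f_a\big[(a-h\,r_{ab})(y_n)-\max\big]+f_b\big[(b-k_0r_{bc})(z_n)-\max\big]\ \ge\ f_b(k_n-k_0)\big[r_{bc}(z_n)-r_{bc}(\xi)\big].$$
The left side is nonpositive, so $r_{bc}(z_n)\le r_{bc}(\xi)<r_{bc}(u)$. The right side tends to zero, so a limit point $(y,z)$ has $y\in A_{ab}(h)$ and $z\in A_{bc}(k_0)$. Then $l<y\le z<u$, contradicting $A_{bc}(k_0)\cap(l,u)=\emptyset$.

Now suppose $x\in E_{bc}\setminus K_{ab}$ and $x\le e_a$. Take $l<x<u$ and $h_0$ from Lemma 2(b), and $k$ with $A_{bc}(k)\subset(l,u)$. Give $b$ a point of $A_{bc}(k)$. Give $a$ the lottery $\xi$ that equals $u$ with a small positive probability and $l$ otherwise. Letting $h_n\uparrow h_0$, the same comparison gives $r_{ab}(y_n)\ge r_{ab}(\xi)>r_{ab}(l)$. In the limit, $y\in A_{ab}(h_0)$ and $l<y\le z<u$, again a contradiction.

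**Step 2: The inclusions (3) imply condition 3.** Any lottery with $a(x)=v$ satisfies
$$c(x)\ge g_{bc}(b(x))\ge g_{bc}(g_{ab}(v)).\tag{5}$$
We find one that attains equality. Let $w=g_{ab}(v)$. Choose $l\le u$ in $E_{ab}$ with $v\in[a(l),a(u)]$ and $g_{ab}$ affine on this interval. Choose $l'\le u'$ in $E_{bc}$ likewise for $w$ and $g_{bc}$.

By (3), all four points lie in $K_{bc}$, where $b$ is strictly increasing. So $l^*=\max\{l,l'\}$ and $u^*=\min\{u,u'\}$ satisfy $b(l^*)\le w\le b(u^*)$ and $l^*\le u^*\le e_a$. By (3) again, both lie in $K_{ab}$. They belong to both affine pieces. Their mixture $x$ with $b(x)=w$ therefore has $a(x)=v$ and $c(x)=g_{bc}(w)$.

**Step 3: Condition 3 implies condition 4.** Let $a<b<c$. For $x\in K_{ac}$, both inequalities in (5) are equalities, so
$$K_{ac}\subseteq K_{ab}\cap K_{bc}.\tag{6}$$
A composition of strictly increasing convex functions is affine on an interval only if both functions are affine on the corresponding intervals. This gives
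$$E_{ab}\cup(E_{bc}\cap[0,e_a])\subseteq E_{ac}.\tag{7}$$
To see this, let $x$ belong to the left side. Then $b(x)=g_{ab}(v)$ for some $v$; when $x\in E_{bc}$, this uses $e_a\in K_{bc}$, from (6). This $v$ is not interior to an affine piece of $g_{ac}$, so $v=a(x')$ for some $x'\in E_{ac}$. By (6), $x'\in K_{ab}\cap K_{bc}$ and $b(x')=b(x)$. Hence $x'=x$.

Now take any pairs $a<b$ and $a'<b'$. Put $\alpha=\min\{a,a'\}$ and $\beta=\max\{b,b'\}$. By (7) and then (6),
$$E_{a'b'}\cap[0,e_a]\subseteq E_{\alpha\beta}\subseteq K_{\alpha\beta}\subseteq K_{ab}.$$
Let $C$ be the closure of the union of all sets $E_{a'b'}$, together with $0$ and all $e_a$. Then
$$E_{ab}\subseteq C\cap[0,e_a]\subseteq K_{ab}.$$
It follows that $a(\lambda(z))$ is strictly increasing on $[0,e_a]$ and that $b(\lambda(z))=g_{ab}(a(\lambda(z)))$ there.

If there is a highest type $t$, this identity shows that $t(\lambda(z))$ is strictly increasing up to $\sup_{a<t}e_a$. From there to $e_t$, it is affine and increasing, since $e_t$ is the least maximizer. So $C$ is a product line.

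Finally, if $a<b$, $a(x)>0$ and $z=\Sigma(x,a)$, then $b(x)\ge g_{ab}(a(x))=b(\lambda(z))$. Thus $\Sigma(x,b)\ge z$.

**Step 4: Condition 4 implies condition 1.** By Lemma 1, it suffices to consider types $a_1<\dots<a_n$. Take an IC mechanism $(x_i,p_i)$ with utilities $U_i$. Let $z_i=\Sigma(x_i,a_i)$ and $\hat z_i=\max_{j\le i}z_j$, with $\hat z_0=\hat p_0=0$. Give type $a_i$ the lottery $\lambda(\hat z_i)$ at the price
$$\hat p_i=\hat p_{i-1}+a_i(\lambda(\hat z_i))-a_i(\lambda(\hat z_{i-1})).$$

We show by induction that the new utilities satisfy $\hat U_i\le U_i$. If $\hat z_{i-1}=0$, then $\hat U_i=0$. Otherwise, let $k<i$ be the first index with $z_k=\hat z_{i-1}$. By ICE and then IC,
$$\hat U_i=\hat U_k+(a_i-a_k)(\lambda(z_k))\le U_k+(a_i-a_k)(x_k)\le U_i.$$
Since $z_i\le\hat z_i\le e_{a_i}$, we also have $a_i(\lambda(\hat z_i))\ge a_i(x_i)$. Hence $\hat p_i\ge p_i$.

Draw $\omega$ uniformly from $(0,1)$. Give each type the $\omega$-quantile of its new lottery, priced by the same recursion. The allocations are monotone, so this deterministic mechanism is IC. Its prices average to $\hat p_i$. Some $\omega$ therefore earns at least the original profit. ∎

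## Appendix B: Proof of Theorem 2

### B.1 Frontiers

By Assumption 2, $a-h(b-a)$ has at most two maximizers for each $h$. Hence $a$, $b-a$ and $b$ strictly increase along $F(a,b)$. Each member is the unique maximizer for some $h>0$, and two consecutive members are the only maximizers for some $h>0$. So if $y$ is a member, or a mixture of consecutive members, every lottery $x$ satisfies
$$a(x)\ge a(y)\ \Longrightarrow\ (b-a)(x)\ge(b-a)(y).\tag{8}$$
The same holds for $F(a,\bar b)$ when $\bar b$ is an average, with generic weights, of types that envy $a$. This is because the determinant expressing collinearity is a nonzero linear function of the weights.

Maximizing $a-h(b-a)$ means minimizing $b-\sigma a$, where $\sigma=1+1/h$. If several functions have the same set of minimizers, so does any positive combination of them. This gives two facts about frontiers that start at $0$.

- **Averaging.** If several frontiers $F(a,b)$ begin with the same list, then so does $F(a,\bar b)$ for every average $\bar b$, with the same uniqueness properties.
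- **Composition.** If $F(a,b)$ is an initial segment of $F(b,c)$, then $F(a,c)=F(a,b)$. Here we use $c-\sigma\tau a=(c-\tau b)+\tau(b-\sigma a)$.

Under (T) and (N), if $a$ has a grandchild, all frontiers $F(a,d)$ coincide. Call this list $F(a)$. By averaging, its members are exactly $V(a)$.

### B.2 Sufficiency

Both optimal profits are continuous in the prior, so we may fix a generic full-support prior $f$. For a non-leaf $a$, let $\bar a$ be the average of its children, weighted by the masses of their subtrees. Put $L_a=F(a,\bar a)\subseteq V(a)$. By (T), (N) and averaging, $L_a$ starts at $0$ and is an initial segment of $L_b$ for every non-leaf child $b$.

Take an IC mechanism $(x_a,p_a)$. For each non-leaf $a$, let $z_a$ be the mixture of consecutive members of $L_a$ with $a(z_a)=\max\{a(x_a),0\}$. Define $\hat z$ from the roots upward, starting from $0$ at the null type.

- A non-leaf $a$ is a *record* if $a(z_a)>a(\hat z_{\pi(a)})$. A record receives $\hat z_a=z_a$.
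- Any other non-leaf receives $\hat z_a=\hat z_{\pi(a)}$.
- A leaf receives $e_a$.

Price these lotteries by (2). By construction, $a(\hat z_a)\ge a(x_a)$ for all $a$.

Consider a type $d$. If no record lies strictly below it, then $\hat U_d=0\le U_d$. Otherwise, let $k$ be the highest such record, so that $\hat U_d=\hat U_k+(d-k)(z_k)$. If $k$ has a grandchild, then $L_k=F(k,d)$. Induction, (8) and IC give
$$\hat U_d\le U_k+(d-k)(x_k)\le U_d.$$
This covers every non-leaf $d$. If $k$ has no grandchild, applying (8) to $\bar k$ gives the same inequality after summing over the children of $k$ with weights $f_d$.

So expected surplus rises and expected utility falls, and profit rises. Rounding all lotteries along their lines with a common quantile, as in Appendix A, expresses the new mechanism as an average of ladders. These are deterministic, and they are IC by (S). ∎

### B.3 Three Lemmas

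From now on, $\Theta$ is lottery-proof. Take any subset $S$ with any forest structure $\pi$, not necessarily the one given by envy. For a profile $x\in X^S$, let $M(x)$ be the mechanism priced by (2). A type is *pooled* with its parent if they have the same allocation, and hence the same contract.

For a prior $f$ with support $S$, let $h_b$ be the mass of $b$'s subtree divided by $f_{\pi(b)}$. Every vector of positive weights on the non-roots arises in this way, by choosing masses from the roots upward. The constraints toward parents show that an IC mechanism earns at most $\sum_af_a\varphi_a(x_a)$, with $\varphi_a$ as in (1). Equality holds exactly when all these constraints bind.

A profile is *exposed* if, for some weights, each $x_a$ uniquely maximizes $\varphi_a$. Two profiles are *adjacent* if they differ in one type's allocation and, for some weights, they are the only profiles maximizing every $\varphi_a$. A *move* replaces a profile by an adjacent one.

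Each implementable assignment of allocations has a pointwise highest price vector. So only finitely many deterministic mechanisms can be optimal for full-support priors.

**Lemma 3 (ties).** *In $M(x)$, two types hold the same contract only if every type on the tree path between them holds it. A type is indifferent to a contract of the menu only if it is its own or its parent's. The null type is included in both statements.*

*Proof.* The difference between two types' prices is a signed sum of terms $\sigma(x_\sigma)-\sigma(x_{\pi(\sigma)})$, one for each edge of the path between them. Each type $\sigma$ appears at most once. By Assumption 2, the sum vanishes only if every edge is pooled.

If $\theta'$ descends from $\theta$, then $\theta$'s loss from taking the contract of $\theta'$ is $\theta(x_\theta)-\theta(x_{\theta'})+p_{\theta'}-p_\theta$. Otherwise, it is $\theta(x_{\pi(\theta)})-\theta(x_{\theta'})+p_{\theta'}-p_{\pi(\theta)}$. In either case, $\theta$ does not appear in the price difference. So the loss vanishes only if all its terms do. ∎

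**Lemma 4 (moves).** *If $x,x'$ are adjacent and $(1-t)M(x)+tM(x')$ is IC for some $t\in(0,1)$, then $M(x)$ and $M(x')$ are IC.*

*Proof.* At a prior that makes the profiles adjacent, the optimal mechanisms are exactly the IC points of the segment from $M(x)$ to $M(x')$. The endpoints charge the moving type different prices. Perturb that type's probability in the direction that favors $M(x')$.

Some fixed deterministic mechanism is optimal along a vanishing sequence of such perturbations. It is then optimal in the limit, so it is an endpoint. It is not $M(x)$, which the IC mixture beats. Hence $M(x')$ is IC. The argument for $M(x)$ is symmetric. ∎

In particular, a move preserves IC if every constraint that is tight before the move holds after it. By Lemma 3, this is so whenever the moving type starts out pooled with neither its parent nor a child.

**Lemma 5 (adding a type).** *Let $x$ be exposed, let $M(x)$ be IC, and let $b\notin S$. Let $(y,p)$ be a contract that $b$ likes best in $M(x)\cup\{(0,0)\}$, and put $\kappa=(e_b,\ p+b(e_b)-b(y))$. If some type in $S$ strictly prefers $\kappa$ to its own contract, then one such type is indifferent between its own contract and $(y,p)$.*

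*Proof.* $M(x)$ is uniquely optimal for some prior. Add $b$ with vanishing probability. A fixed deterministic mechanism is optimal along a subsequence, and it must extend $M(x)$. Its contract $(z,q)$ for $b$ therefore has the highest price among all contracts, random or not, that can be added for $b$. In particular, $b(z)-q=b(y)-p$.

Since $\kappa$ cannot be added, $z\ne e_b$. Mixing $(z,q)$ with a little of $\kappa$ raises the price and preserves $b$'s utility. So some type that strictly prefers $\kappa$ is indifferent to $(z,q)$. Attach $b$ as a child of a holder of $(y,p)$, with allocation $z$. By Lemma 3, $(z,q)=(y,p)$. ∎

### B.4 Necessity

**Step 1: Condition (T).** Let $a\prec b$, with $a$ the parent of $b$. As $h$ rises from $0$, the successive maximizers $y$ of $a-h(b-a)$ give adjacent profiles $(y,e_b)$. Type $a$ never prefers $b$'s contract, since
$$(b-a)(y)\le(b-a)(e_a)\le(b-a)(e_b).\tag{9}$$
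So the mechanism is IC exactly when $(b-a)(y)\ge0$, and likewise for mixtures. This rent starts positive and ends at $\min_X(b-a)\le0$. It vanishes only at $y=0$. If $0$ were skipped, the rent would change sign within a move, contradicting Lemma 4. Thus $F(a,b)$ starts at $0$.

Now suppose $c$ envies two incomparable types $a,b$, labeled so that $(c-a)(e_a)<(c-b)(e_b)$. Add $b$ to $M(e_a,e_c)$, where $a$ is the parent of $c$. Type $b$ gets negative utility from $a$'s contract. From $c$'s contract it gets
$$(c-a)(e_a)-(c-b)(e_c)<(c-b)(e_b)-(c-b)(e_c)\le0.$$
So $b$ likes $(0,0)$ best. The contract $(e_b,b(e_b))$ attracts $c$ and not $a$. But $U_c>0$, so $c$ is not indifferent to $(0,0)$. This contradicts Lemma 5.

**Step 2: Condition (N).** Let $a\prec b\prec c$ and $a\prec d$. We treat first $d=b$, and then $d$ incomparable with $b$. The other cases follow from the first by composition. In the second case, (T) makes $d$ incomparable with $c$ as well.

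Make $b$ and $d$ children of $a$, and $c$ a child of $b$. Write $M(y,z)$ for the mechanism in which $a$ gets $y$, $b$ gets $z$, and each leaf gets its efficient allocation. Type $b$ can move along $F(b,c)$. Type $a$ can move along $F(a,d)$, using a small weight on $b$ if $d\ne b$.

The mechanism $M(0,e_b)$ is IC. All its prices other than $a$'s exceed $a(e_a)$, so $a$ does not deviate. Step 1 covers $b$ and $c$. Incomparability covers $d$, except for $d$'s constraint toward $c$. That constraint follows from Lemma 5, by adding $c$ to the two roots $b$ and $d$.

Two kinds of pooling at the start of a move are harmless. When $a$ leaves $0$, the only tight constraints affected are its children's participation constraints, which hold because their rents are positive. When $b$ leaves $e_b=e_c$, the only one affected is $b$'s constraint toward $c$, which holds by (9).

Suppose $0=y_0,\dots,y_j\ne e_a$ is a common initial segment of $F(a,d)$ and $F(b,c)$. It does not contain $e_d$, since $d$ increases along $F(a,d)$. It does not contain $e_b$ either, since it is a proper initial segment of $F(a,b)$. (When $d\ne b$, this uses the first case.) Let $y'$ and $z$ be the next members of $F(a,d)$ and $F(b,c)$. Raising $a$ step by step shows that $M(y_j,e_b)$ and $M(y',e_b)$ are IC.

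If $y'\notin F(b,c)$, we can lower $b$ from $e_b$ to $0$ without pooling it with $a$. Then $M(y',0)$ is IC. But there $c$ prefers $a$'s contract, because $c(y')>b(y')$. So $y'\in F(b,c)$.

If $y'\ne z$, then $y'$ comes after $z$ in $F(b,c)$. Starting from $M(y_j,e_b)$, lower $b$ to $z$, and then raise $a$ to $y'$. This shows that $M(y',z)$ is IC. But again $c$ prefers $a$'s contract, because $(c-b)(y')>(c-b)(z)$. Hence $y'=z$, and induction gives (N).

**Step 3: Stars.** *Let $B$ be a set of pairwise incomparable types that envy $a$. Every ladder on the star $\{a\}\cup B$ is IC.*

We use induction on $|B|$. Step 1 covers $|B|=1$. The only constraints that can fail are those of some type $\theta$ toward a leaf $b\ne\theta$. Such a constraint fails at $x_a=y$ exactly when
$$(b-\theta)(y)>(b-\theta)(e_b).\tag{10}$$
The right side is positive. Suppose (10) holds at some $y\in V(a)$.

We first remove the weight on $b$. Shift $h_b$ continuously to $\theta$, discarding it if $\theta=a$. This adds a growing multiple of $b-\theta$ to $\varphi_a$. Every maximizer along the way therefore satisfies (10), and so differs from $0$.

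These maximizers keep a positive value to $a$. Along any ray of weights, the value of the maximizers to $a$ is monotone, and $0$ is a maximizer somewhere, by averaging. So wherever $0$ is not a maximizer, all maximizers have the same sign. By upper hemicontinuity, this sign is constant during the shift. After a small perturbation, (10) holds at some $y^*\in F(a,\bar b)$, where $\bar b$ is a generic average of $B\setminus\{b\}$.

For $y\in F(a,\bar b)$, let $N(y)$ be the ladder on the star without $b$. It is IC by induction. Consider the contract that allocates $e_b$ and leaves $b$ its best utility from $N(y)$. Call $y$ *safe* if no other type strictly prefers this contract to its own. Inequality (10) fails at a safe $y$, because the ladder price of $e_b$ is at least as high. By incomparability, $0$ is safe.

**Claim.** *If $y\ne e_b$ is safe, so is each neighbor $y'$ of $y$ in $F(a,\bar b)$.*

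To prove the claim, choose a type whose contract $b$ likes best in $(1-t)N(y)+tN(y')$ for all small $t\ge0$. Attach $b$ to it as a leaf with a small weight. The resulting profiles at $y$ and $y'$ are adjacent. At $y$, no other type holds $e_b$, because types with the same efficient allocation are comparable. So all constraints toward $b$ are slack, by safety and Lemma 3. The mixture is therefore IC for small $t$, and Lemma 4 shows that $y'$ is safe.

Starting from $0$, the claim implies that $e_b\in F(a,\bar b)$ and that $y^*$ comes after it. There are two cases.

- If $|B|=2$, then $\theta\in\{a,\bar b\}$ increases along the frontier. So $\theta(y^*)>\theta(e_b)$ while $b(y^*)<b(e_b)$, contradicting (10).
- If $|B|\ge3$, the ladder on the full star with $x_a=e_a$ is IC by induction, since each constraint involves at most two leaves. So $e_a$ is safe. The claim carries safety down from $e_a$ to $y^*$, again contradicting (10).

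**Step 4: Condition (S).** We use induction on $|\Theta|$. Let $x$ be a ladder.

*Downward constraints.* Let $\sigma\prec c$. By (T) and (N), $x_{\pi(\sigma)}\in F(\sigma,c)$. So (8) gives
$$c(x_\sigma)-c(x_{\pi(\sigma)})\ge\sigma(x_\sigma)-\sigma(x_{\pi(\sigma)})=p_\sigma-p_{\pi(\sigma)}.$$
Thus $c$'s utility rises along the contracts of its ancestors, from $(0,0)$ up to its own.

*Upward constraints.* Let $c\prec b$, and argue by induction from the top. If $c$ has no grandchild, Step 3 applies. Otherwise, let $\sigma$ be the child of $c$ on the path to $b$. If $c(x_b)\le c(x_c)$, the constraint follows from $p_b\ge p_c$. If not, $\sigma$'s constraint toward $b$ and (8) give
$$p_b-p_c\ge\sigma(x_b)-\sigma(x_c)\ge c(x_b)-c(x_c).$$

*Constraints across branches.* Let $b,c$ be incomparable, with highest common ancestor $a$, possibly the null type. If $a$ is a real type with no grandchild, Step 3 applies. Otherwise, by the downward constraints, it suffices to show that $c$ does not prefer $b$'s contract to $a$'s.

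This is trivial if every type on the path from $a$ to $b$ gets $x_a$. So let $b_1$ be the lowest one that does not, and let $T$ be its subtree. Every type in $T$ is incomparable with $c$. Form the forest on $\{a,c\}\cup T$ in which $b_1$ and $c$ are children of $a$. Our *target* profile is $x$ on $\{a\}\cup T$ and $e_c$ for $c$. It has the same price difference $p_b-p_a$ as the ladder, so it suffices to prove that it is IC.

Start with $a$ at $0$ and all other types at their efficient allocations. Constraints not involving $c$ hold by induction, and those between $a$ and $c$ are immediate. For the rest, begin with the roots $b_1,c$ and add the types of $T$ from the bottom up. By induction and incomparability, each new type likes its parent's contract best, and only $c$ could prefer its new contract. But $c$ is indifferent only to its own contract and $(0,0)$, and neither is that parent's. By Lemma 5, the starting profile is IC.

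Now lower the types of $T$ to their targets from the bottom up, each along a generic ray of weights that exposes its target. Then raise $a$ along $F(a)$ to $x_a$. On $\{a\}\cup T$, every intermediate profile is a ladder, and so is IC by induction. Type $c$'s constraint toward $a$ and its participation constraint always hold.

At the start of each move, $a$ is pooled with neither $b_1$ nor $c$. This is because both increase along $F(a)$ and $b_1(x_{b_1})>b_1(x_a)\ge0$. By Lemma 3, the remaining constraints involving $c$ are then slack. By Lemma 4, every move preserves IC, so the target is IC. ∎

## Appendix C: Proof of Corollary 2

(a) Under (T), the forest is a chain. The arguments for downward and upward constraints in Step 4 use lottery-proofness only through Step 3. Here Step 3 is needed only for a single leaf, where it follows from (9). So (S) holds. Condition (T) involves at most three types. By composition, (N) reduces on a chain to the case $d=b$, which also involves three.

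(b) The grand bundle is efficient for every type, so $\prec$ is a total order and (a) applies. A maximizer of $a-h(b-a)$ includes good $j$ when $b_j/a_j<1+1/h$ and excludes it when the inequality is reversed. By genericity, $F(a,b)$ therefore starts at $0$ exactly when $b_j>a_j$ for all $j$. In that case, it adds the goods in increasing order of $b_j/a_j$. All frontiers end at the grand bundle, so (N) says that this order is the same for all pairs.

(c) Frontiers are parts of planar convex hulls, and membership in $V(a)$ is a linear program. The slack of a given constraint in a ladder is a sum of terms, each depending only on the allocations of a type and its parent. The restrictions that define a ladder have the same form. So the least slack over all ladders can be computed by dynamic programming on the forest. ∎
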